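\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\intercal}
\newcommand{\dv}{\operatorname{div}}

\title{A finite-dimensional proof of the It\^o-Wentzell-Lions formula\\ for full and conditional measure flows}
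\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the It\^o-Wentzell-Lions formulae of dos Reis and Platonov, under their original hypotheses. When the coefficients of an It\^o process are frozen, its conditional law is a function of the elapsed time and of the increment of the common noise. The formula is then the classical It\^o-Wentzell formula in finitely many variables, and dominated convergence gives the general case. One argument covers both full and conditional flows.
\end{abstract}

\tableofcontents

\section{Introduction}

The It\^o-Wentzell formula \cite{Wen,Kun,Roz,Kry} describes a random field of It\^o type evaluated along an It\^o process. In mean-field problems with random data the field also depends on a probability measure. It must then be evaluated along the law of an It\^o process (a full flow), or along its law given a common noise (a conditional flow).

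For deterministic functionals the corresponding chain rule is the It\^o-Lions formula. It has been proved by expanding increments along a partition \cite{BLPR,TTZ}, by projecting on empirical measures \cite{CCD,CD1,CD2}, and by cylindrical approximation \cite{GPW,GZ}. For random fields a special case appears in \cite{CDLL}, and the general formula is due to dos Reis and Platonov \cite{dRP}. Their hypotheses are weak. The drift of the field is only continuous, and its diffusion coefficient is differentiated only once. The Lions derivatives are regular only on the support of the measure $\mu$, and they are controlled only in $L^2(\mu)$, over compact sets of measures. The proof in \cite{dRP} combines a cut-off, a Gaussian smoothing, a system of $N$ particles and propagation of chaos. The full flow needs a further mollification, and the spatial variable is added in separate arguments.

The simplest later proof that we know is that of Fadle, Talbi and Touzi \cite{FTT}, extended to jumps in \cite{TT}. It differentiates the dynamics of the field in the measure, expands the increments by Taylor's formula, and identifies the limits of the resulting quadratic sums. Liu and Zhang \cite{LZ} use cylindrical approximation and a Leibniz rule for stochastic integrals. These three works allow more general driving semimartingales, which we do not treat. However, they require both the drift and the diffusion coefficient of the field to have second-order derivatives, with bounds uniform in the measure. They therefore do not recover the theorems of \cite{dRP} as stated.

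\smallskip
\emph{Our contribution.} We prove the four chain rules of \cite{dRP}, with no added hypothesis, by one argument. Suppose that on $[r,r']$ the coefficients of the process $Y$ are frozen at values $B,S^0,S^1$ known at time $r$:
\[
Y_t=Y_r+(t-r)B+S^0(W^0_t-W^0_r)+S^1(W^1_t-W^1_r).
\]
The law of $Y_t$ given the common noise $W^0$ is then
\begin{equation}\label{eq:idea}
\mu_t=m(t-r,\,W^0_t-W^0_r),
\end{equation}
where the family of measures $m(\tau,w)$ is known at time $r$. Thus $u_t(x,m(\tau,w))$ is an ordinary It\^o random field in $(x,\tau,w)$, to which the classical formula applies. Its derivatives in $(\tau,w)$ are exactly the Lions terms. It remains only to unfreeze the coefficients, and this is dominated convergence.

\smallskip
\emph{Methodological perspective: approximating the flow.} We never approximate $u$ as a function on the Wasserstein space, and we never differentiate its dynamics. No particles, Taylor remainders or quadratic sums occur. The approximating flows stay in a compact set of measures, which is where the hypotheses of \cite{dRP} give bounds, so no cut-off is needed either. We prove the finite-dimensional formula in the form we need and use no result of \cite{dRP}.

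Several ingredients are borrowed. Reduction to step coefficients is a textbook route to It\^o's formula, and approximation of the coefficients is used for measure flows in \cite{CD1,Cav}. For constant additive common noise, translating the measure is a known way to make that noise a finite-dimensional variable \cite{LW,CDLL,CDJM}, and \eqref{eq:idea} extends this device to random coefficients. The link between Brownian perturbations and second-order Lions operators is studied in \cite{CG}. Adding a small Gaussian variable to obtain full support comes from \cite{CCD,CD1}. The convolution proof of the finite-dimensional formula is classical, see \cite{Roz,Kry}. To our knowledge, the reduction of the general formula to \eqref{eq:idea} is new.

\medskip
\textbf{Organisation of the paper.} Section \ref{sec:aux} contains the notation and the tools. Section \ref{sec:full} states the formula for a full flow. Section \ref{sec:cond} states it for a conditional flow and gives the common proof.

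\section{Notation and auxiliary results}\label{sec:aux}

\subsection{Notation and spaces}

For matrices we write $A:A'=\sum_{i,j}A_{ij}A'_{ij}$. The space $\cP_2$ of probability measures on $\bR^d$ with finite second moment carries the $2$-Wasserstein distance, for which it is Polish.

For $j=0,1$, let $(\Omega^j,\cF^j,\bP^j)$ be a Polish probability space with a filtration $(\cF^j_t)_{t\le T}$ generated by a Brownian motion $W^j$ and an independent initial $\sigma$-field. The common noise $W^0$ has dimension $d_0\ge0$, and $W^1$ has dimension $d$. We work on the completed product $(\Omega,\cF,\bP)$, with the augmentation $(\cF_t)$ of $(\cF^0_t\otimes\cF^1_t)$, which is right-continuous. We put $W=(W^0,W^1)$ and split every diffusion coefficient accordingly, as in $\sigma=(\sigma^0,\sigma^1)$. When $d_0=0$, the space $\Omega^0$ is a point and all terms attached to $W^0$ are absent.

The twin space is $\tilde\Omega=\Omega^1\times\bR^d$, with $\tilde\bP=\bP^1\otimes\mathcal N(0,I_d)$. Its second coordinate is denoted by $G$. A variable $\eta$ on $\Omega$ has the twin $\tilde\eta(\omega^0,\tilde\omega)=\eta(\omega^0,\tilde\omega^1)$, and hats denote copies on a second such space $\hat\Omega$. The expectations $\tE,\hE$, the norms $\|\cdot\|_p$ of $L^p(\tilde\Omega)$ and the law $[\,\cdot\,]$ under $\tilde\bP$ are always taken with $\omega\in\Omega$ fixed.

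\begin{assumption}\label{ass:XY}
The $\bR^d$-valued processes $X$ and $Y$ satisfy
\[
\dd X_t=\beta_t\,\dd t+\gamma_t\,\dd W_t,\qquad \dd Y_t=b_t\,\dd t+\sigma_t\,\dd W_t,
\]
with progressively measurable coefficients and $\cF_0$-measurable initial values. Moreover,
\[
\int_0^T(|\beta_t|+|\gamma_t|^2)\,\dd t<\infty\ \text{ a.s.},\qquad
\bE\Big[|Y_0|^2+\int_0^T(|b_t|^2+|\sigma_t|^4)\,\dd t\Big]<\infty .
\]
\end{assumption}

The measure flow is $\mu_t=[\tilde Y_t]$. Since $\bE\sup_t|Y_t|^2<\infty$, the map $t\mapsto\tilde Y_t\in L^2(\tilde\Omega)$ is a.s.\ continuous. The fields $u,\phi,\psi$ on $\Omega\times[0,T]\times\bR^d\times\cP_2$ are progressively measurable, with values in $\bR$, $\bR$ and $\bR^{d_0+d}$. For each $(x,\mu)$, almost surely,
\begin{equation}\label{eq:field}
u_t(x,\mu)=u_0(x,\mu)+\int_0^t\phi_s(x,\mu)\,\dd s+\int_0^t\psi_s(x,\mu)\cdot\dd W_s,\qquad t\le T.
\end{equation}

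Limits in It\^o expansions are taken through the following standard fact.
\begin{itemize}
\item[(L)] If $\int_0^T(|a^n_s-a_s|+|c^n_s-c_s|^2)\,\dd s\to0$ a.s., then along a subsequence $\int_0^ta^n_s\,\dd s+\int_0^tc^n_s\cdot\dd W_s$ converges to $\int_0^ta_s\,\dd s+\int_0^tc_s\cdot\dd W_s$ a.s., uniformly in $t$.
\end{itemize}

\subsection{The It\^o-Wentzell formula in finite dimension}

Let $D=\bR^d\times[0,\infty)\times\bR^{d_0}$, with points $z=(x,\tau,w)$, and let $D_R=\{z\in D:|z|\le R\}$. Fix $0\le r<r'\le T$ and put
\[
Z_t=(X_t,\ t-r,\ W^0_t-W^0_r),\qquad t\in[r,r'].
\]
The version below asks only for the derivatives that appear in its conclusion. Derivatives at $\tau=0$ are one-sided.

\begin{proposition}\label{prop:IW}
Let $V,\Phi,\Psi$ be progressively measurable fields on $[r,r']\times D$ such that $\dd V_t(z)=\Phi_t(z)\,\dd t+\Psi_t(z)\cdot\dd W_t$ for each $z$. Suppose that, almost surely:
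\begin{enumerate}[i)]
\item $\partial_xV$, $\partial_\tau V$, $\partial_wV$, $\partial^2_{xx}V$, $\partial_x\partial_wV$ and $\partial^2_{ww}V$ exist and are continuous in $(t,z)$;
\item for a.e.\ $t$, the maps $\Phi_t,\Psi_t,\partial_x\Psi_t$ are continuous in $z$, and $\partial_w\Psi^0_t$ exists and is continuous in $(\tau,w)$ for each $x$;
\item $\int_r^{r'}\sup_{D_R}\big(|\Phi_t|+|\Psi_t|^2+|\partial_x\Psi_t|^2+|\partial_w\Psi^0_t|^2\big)\,\dd t<\infty$ for every $R$.
\end{enumerate}
Then, with all fields evaluated at $(t,Z_t)$,
\begin{equation}\label{eq:IW}
\begin{aligned}
\dd\big(V_t(Z_t)\big)={}&\Phi\,\dd t+\Psi\cdot\dd W_t+\partial_xV\cdot\dd X_t+\big(\tfrac12\partial^2_{xx}V:\gamma_t\gamma_t^\T+\partial_x\Psi:\gamma_t\big)\dd t\\
&+\partial_wV\cdot\dd W^0_t+\big(\partial_\tau V+\tfrac12\Delta_wV+\partial_x\partial_wV:\gamma^0_t+\dv_w\Psi^0\big)\dd t .
\end{aligned}
\end{equation}
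\end{proposition}

\begin{proof}
By i), $V_t$ is locally Lipschitz uniformly in $t$. It is a.s.\ continuous in $t$ at each rational $z$, so $V$ is a.s.\ continuous in $(t,z)$.

Take a smooth probability density $\rho$ supported in $(-1,0)$, and $\varepsilon,\delta\in(0,1]$. Let $\chi$ be the product kernel with a factor $\varepsilon^{-1}\rho(\cdot/\varepsilon)$ for each coordinate of $x$ and a factor $\delta^{-1}\rho(\cdot/\delta)$ for each coordinate of $(\tau,w)$. For $z\in D$, the function $\chi(z-\cdot)$ is supported in the interior of $D$. For fixed $y\in D$ the product rule gives
\[
\dd\big(V_t(y)\chi(Z_t-y)\big)=\chi(Z_t-y)\,\dd V_t(y)+V_t(y)\,\dd\chi(Z_t-y)
+\nabla\chi(Z_t-y)\cdot\big(\gamma_t\Psi_t(y),\,0,\,\Psi^0_t(y)\big)\,\dd t .
\]
Expand $\dd\chi(Z_t-y)$ by It\^o's formula, and write the right side as $a_t(y)\,\dd t+c_t(y)\cdot\dd W_t$. The stochastic Fubini theorem \cite[Theorem 2.2]{Ver} allows integration in $y$ under both integrals provided that
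\[
\int_D\Big[\int_r^{r'}|a_t(y)|\,\dd t+\Big(\int_r^{r'}|c_t(y)|^2\,\dd t\Big)^{1/2}\Big]\dd y<\infty\quad\text{a.s.}
\]
This holds by iii) and the continuity of $V$, because $a$ and $c$ vanish for $y$ outside a random bounded set. The result is \eqref{eq:IW} for the fields $V*\chi$, $\Phi*\chi$ and $\Psi*\chi$.

Each derivative in \eqref{eq:IW} commutes with the convolution. So i) and iii), for a random $R$, dominate all the integrands uniformly in $\varepsilon$ and $\delta$. Let $\varepsilon\to0$ and then $\delta\to0$. The integrands converge by continuity. For $\dv_w(\Psi^0*\chi)$, let the derivative act on $\chi$ during the first limit and on $\Psi^0$ during the second. Dominated convergence and (L) give \eqref{eq:IW}.
\end{proof}

\subsection{The Lions derivative}

\subsubsection{Conventions and two limiting lemmas}

A map $f:\cP_2\to\bR$ is $L$-differentiable at $\mu$, with derivative $\partial_\mu f(\mu,\cdot)\in L^2(\mu;\bR^d)$, if
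\begin{equation}\label{eq:L}
f([\zeta+\eta])=f(\mu)+\tE[\partial_\mu f(\mu,\zeta)\cdot\eta]+o(\|\eta\|_2)\qquad\text{whenever }[\zeta]=\mu .
\end{equation}
The notion does not depend on the atomless Polish space used for the lift \cite[Section 5.2]{CD1}. We order indices as follows:
\begin{gather*}
(\partial_x\psi)_{ik}=\partial_{x_i}\psi_k,\qquad(\partial_\mu\psi)_{ik}=(\partial_\mu\psi_k)_i,\qquad
(\partial_x\partial_\mu f)_{ij}=\partial_{x_i}(\partial_\mu f)_j,\\
(\partial_v\partial_\mu f)_{ij}=\partial_{v_j}(\partial_\mu f)_i,\qquad
(\partial^2_\mu f)_{ij}(\mu,v,v')=\big(\partial_\mu\{(\partial_\mu f)_i(\cdot,v)\}\big)_j(\mu,v').
\end{gather*}
For a function $g$ of $(\mu,v)$ or of $(\mu,v,v')$, \emph{existence and continuity refer only to points with $v,v'$ in the support of $\mu$}. We write $\|g\|_\mu$ for the norm of $g(\mu,\cdot)$ in $L^2(\mu)$ or in $L^2(\mu\otimes\mu)$.

\begin{lemma}\label{lem:cont}
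Let $g(p,\mu,v)$ be continuous, where $p$ ranges over a metric space. Suppose that $p_n\to p$, that $\zeta_n\to\zeta$ and $\eta_n\to\eta$ in $L^2(\tilde\Omega)$, and that $\sup_n\|g(p_n,[\zeta_n],\zeta_n)\|_2<\infty$. Then
\[
\tE\big[g(p_n,[\zeta_n],\zeta_n)\,\eta_n\big]\to\tE\big[g(p,[\zeta],\zeta)\,\eta\big].
\]
The same holds on $\tilde\Omega\times\hat\Omega$ for $g(p_n,[\zeta_n],\zeta_n,\hat\zeta_n)$.
\end{lemma}

\begin{proof}
We have $[\zeta_n]\to[\zeta]$, and a random variable lies a.s.\ in the support of its law. Hence the integrands converge in probability. They are uniformly integrable, because the integral of their modulus over a set $A$ is at most $C\|\eta_n\mathbf 1_A\|_2$.
\end{proof}

The next lemma lets us use, along random measures, bounds that are assumed a.s.\ on each deterministic compact set.

\begin{lemma}\label{lem:comp}
Let $Q$ be a compact metric space. Let $(\Xi_q)_{q\in Q}$ be random variables in $\bR^d\times\cP_2$ such that $q\mapsto\Xi_q$ is a.s.\ continuous. Then there are deterministic compact sets $K_1,K_2,\dots$ such that, almost surely, $\{\Xi_q:q\in Q\}$ lies in one of them.
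\end{lemma}

\begin{proof}
The law of $\Xi$ on the Polish space $C(Q;\bR^d\times\cP_2)$ is tight. Choose compact sets $\mathcal K_j$ of that space with $\bP(\Xi\in\mathcal K_j)\to1$, and let $K_j$ be the image of $\mathcal K_j\times Q$ under evaluation.
\end{proof}

\subsubsection{Frozen families of measures}

\begin{definition}\label{def:frozen}
On $\tilde\Omega$, take random vectors $\xi,B\in L^2$, a random matrix $S=(S^0,S^1)\in L^4$, and a standard Gaussian vector $N$ independent of $(\xi,B,S)$. For $\tau\ge0$ and $w\in\bR^{d_0}$ put
\[
\zeta(\tau,w)=\xi+\tau B+S^0w+\sqrt\tau\,S^1N,\qquad m(\tau,w)=[\zeta(\tau,w)].
\]
We call $m$ a frozen family if every $m(\tau,w)$ has support $\bR^d$.
\end{definition}

Fix a frozen family and a map $f:\bR^d\times\cP_2\to\bR$. Call a derivative $g$ of $f$ \emph{tame} if it exists, is continuous, and $\|g(x,\cdot)\|_{m(\tau,w)}$ is bounded on each $D_R$. In the next statement, derivatives of $f$ are evaluated at $(x,m,\zeta)$ or at $(x,m,\zeta,\hat\zeta)$.

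\begin{proposition}\label{prop:der}
Let $f$ be $L$-differentiable in $\mu$, and put $F(x,\tau,w)=f(x,m(\tau,w))$. Then
\begin{equation}\label{eq:w}
\partial_wF=\tE[(S^0)^\T\partial_\mu f].
\end{equation}
If $\partial_\mu f$ and $\partial_v\partial_\mu f$ are tame, then
\begin{equation}\label{eq:tau}
\partial_\tau F=\tE\big[\partial_\mu f\cdot B+\tfrac12\partial_v\partial_\mu f:S^1(S^1)^\T\big].
\end{equation}
If $\partial_x\partial_\mu f$ and $\partial^2_\mu f$ are also tame, then
\begin{equation}\label{eq:second}
\partial_x\partial_wF=\tE[\partial_x\partial_\mu f\,S^0],\qquad
\partial^2_{ww}F=\tE[(S^0)^\T\partial_v\partial_\mu f\,S^0]+\tE\hE[(S^0)^\T\partial^2_\mu f\,\hat S^0].
\end{equation}
\end{proposition}

\begin{proof}
The map $(\tau,w)\mapsto\zeta\in L^2$ is continuous, affine in $w$, and differentiable in $\tau>0$. So \eqref{eq:L} gives \eqref{eq:w} and, for $\tau>0$,
\[
\partial_\tau F=\tE[\partial_\mu f\cdot B]+\frac1{2\sqrt\tau}\,\tE[\partial_\mu f\cdot S^1N].
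\]
By full support, $\partial_\mu f(x,m,\cdot)$ is $C^1$ on all of $\bR^d$. Conditionally on $(\xi,B,S)$, apply the Gaussian integration by parts $\tE[N_kg(N)]=\tE[\partial_kg(N)]$ with $g=\partial_\mu f\cdot S^1e_k$, where $e_k$ is the $k$-th basis vector. The variables $g$, $N_kg$ and $\partial_kg$ are integrable by tameness and Cauchy-Schwarz. Summing over $k$ gives \eqref{eq:tau} for $\tau>0$. By Lemma \ref{lem:cont} the right sides of \eqref{eq:tau} and \eqref{eq:second} are continuous on $D$. In particular, \eqref{eq:tau} extends to $\tau=0$.

For \eqref{eq:second} we differentiate \eqref{eq:w}. Let $\theta$ be a coordinate of $x$ or of $w$, and let $h(\theta)=(S^0)^\T\partial_\mu f(x,m,\zeta)$. The map $(\theta,v)\mapsto\partial_\mu f(x,m,v)$ has a partial derivative in $\theta$, by hypothesis and \eqref{eq:L}, and a continuous partial derivative in $v$. It is therefore differentiable. Hence, for a.e.\ $\tilde\omega$, the function $h$ is differentiable at every $\theta$, with
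\[
\partial_{x_i}h=(S^0)^\T\partial_{x_i}\partial_\mu f,\qquad
\partial_{w_l}h=(S^0)^\T\big(\partial_v\partial_\mu f\,S^0e_l+\hE[\partial^2_\mu f\,\hat S^0e_l]\big).
\]
By tameness $\tE|h'(\theta)|$ is locally bounded, so $h'$ is a.s.\ locally integrable. An everywhere differentiable function with integrable derivative is the integral of that derivative \cite[Theorem 7.21]{Rud}. Fubini's theorem now gives $\tE h(\theta_2)-\tE h(\theta_1)=\int_{\theta_1}^{\theta_2}\tE h'(\theta)\,\dd\theta$. The last integrand is continuous, and \eqref{eq:second} follows.
\end{proof}

\section{It\^o-Wentzell-Lions chain rule with a full flow of measures}\label{sec:full}

We state the hypotheses for any $d_0$, since they are used again in the next section.

\begin{assumption}\label{ass:full}
Outside a null set:
\begin{enumerate}[i)]
\item every $u_t$ is twice differentiable in $x$ and $L$-differentiable in $\mu$, and the derivatives $\partial_xu$, $\partial^2_{xx}u$, $\partial_\mu u$, $\partial_v\partial_\mu u$ exist and are jointly continuous in all their arguments, time included;
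\item for a.e.\ $t$, the maps $\phi_t$, $\psi_t$ and $\partial_x\psi_t$ exist and are continuous in $(x,\mu)$.
\end{enumerate}
Moreover, for each compact $K\subset\bR^d\times\cP_2$, almost surely,
\begin{equation}\label{eq:bound1}
\sup_{[0,T]\times K}\big(\|\partial_\mu u\|_\mu+\|\partial_v\partial_\mu u\|_\mu\big)
+\int_0^T\sup_K\big(|\phi_t|+|\psi_t|^2+|\partial_x\psi_t|^2\big)\,\dd t<\infty .
\end{equation}
\end{assumption}

In the two theorems, fields are evaluated at $(t,X_t,\mu_t)$. The additional arguments of the Lions derivatives are $v=\tilde Y_t$ and $v'=\hat Y_t$.

\begin{theorem}\label{thm:full}
Let $d_0=0$, so that $\mu_t$ is the law of $Y_t$. Under Assumptions \ref{ass:XY} and \ref{ass:full}, $u_t(X_t,\mu_t)$ is an It\^o process, and
\begin{align*}
\dd\big(u_t(X_t,\mu_t)\big)={}&\phi\,\dd t+\psi\cdot\dd W_t+\partial_xu\cdot\dd X_t+\big(\tfrac12\partial^2_{xx}u:\gamma_t\gamma_t^\T+\partial_x\psi:\gamma_t\big)\dd t\\
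&+\tE\big[\partial_\mu u\cdot\tilde b_t+\tfrac12\partial_v\partial_\mu u:\tilde\sigma_t\tilde\sigma_t^\T\big]\dd t .
\end{align*}
\end{theorem}

\begin{proof}
This is the case $d_0=0$ of Theorem \ref{thm:cond} below, whose additional assumption is then empty.
\end{proof}

\begin{remark}
Theorem \ref{thm:full} is \cite[Theorem 3.9]{dRP}. Assumption \ref{ass:full} is the regularity called RF-Joint-Partially-$\mathcal C^2$ there, together with the integrability conditions of that theorem. A field independent of $x$ gives \cite[Theorem 3.4]{dRP}. We do not need $u_0$ to be deterministic or $X_0$ to be square integrable.
\end{remark}

\section{It\^o-Wentzell-Lions chain rule with a conditional flow of measures}\label{sec:cond}

\subsection{The joint chain rule}

Common noise adds the variable $w$, and with it three more derivatives.

\begin{assumption}\label{ass:cond}
If $d_0>0$, then outside a null set:
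\begin{enumerate}[i)]
\item $\partial_x\partial_\mu u$ and $\partial^2_\mu u$ exist and are jointly continuous in all their arguments;
\item for a.e.\ $t$ and every $x$, the map $\psi^0_t(x,\cdot)$ is $L$-differentiable, and $\partial_\mu\psi^0_t(x,\cdot,\cdot)$ is continuous in $(\mu,v)$.
\end{enumerate}
Moreover, if $d_0>0$, then for each compact $K\subset\bR^d\times\cP_2$, almost surely,
\begin{equation}\label{eq:bound2}
\sup_{[0,T]\times K}\big(\|\partial_x\partial_\mu u\|_\mu+\|\partial^2_\mu u\|_\mu\big)
+\int_0^T\sup_K\|\partial_\mu\psi^0_t\|_\mu^2\,\dd t<\infty .
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:cond}
Under Assumptions \ref{ass:XY}, \ref{ass:full} and \ref{ass:cond}, $u_t(X_t,\mu_t)$ is an It\^o process, and
\begin{equation}\label{eq:main}
\begin{aligned}
\dd\big(u_t(X_t,\mu_t)\big)={}&\phi\,\dd t+\psi\cdot\dd W_t+\partial_xu\cdot\dd X_t+\big(\tfrac12\partial^2_{xx}u:\gamma_t\gamma_t^\T+\partial_x\psi:\gamma_t\big)\dd t\\
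&+\tE\big[\partial_\mu u\cdot\tilde b_t+\tfrac12\partial_v\partial_\mu u:\tilde\sigma_t\tilde\sigma_t^\T\big]\dd t\\
&+\tE\big[(\tilde\sigma^0_t)^\T\partial_\mu u\big]\cdot\dd W^0_t
+\tfrac12\tE\hE\big[\partial^2_\mu u:\tilde\sigma^0_t(\hat\sigma^0_t)^\T\big]\dd t\\
&+\tE\big[\partial_x\partial_\mu u:\gamma^0_t(\tilde\sigma^0_t)^\T+\partial_\mu\psi^0:\tilde\sigma^0_t\big]\dd t .
\end{aligned}
\end{equation}
The integrated identity holds almost surely, for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
For $d_0=d$ this is \cite[Theorem 4.8]{dRP}, with the traces written as contractions. Note that $\gamma\gamma^\T=\gamma^0(\gamma^0)^\T+\gamma^1(\gamma^1)^\T$, and likewise for $\sigma$. Assumptions \ref{ass:full} and \ref{ass:cond} are the regularity called RF-Joint-Generally-$\mathcal C^2$ there, together with the integrability conditions of that theorem. A field independent of $x$ gives \cite[Theorem 4.6]{dRP}.
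\end{remark}

\subsection{Proof of the chain rule}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
\emph{Step 1. Freezing the coefficients.} On a uniform grid $(t_i)$, replace $b$ and $\sigma$ on $(t_i,t_{i+1}]$ by their averages over $(t_{i-1},t_i]$, and by $0$ on the first interval. As the mesh tends to zero, these adapted step processes converge in $L^2(\dd t\otimes\bP)$ and in $L^4(\dd t\otimes\bP)$ respectively. Choose among them $b^n,\sigma^n$ with $\bE\int_0^T(|b^n_t-b_t|^2+|\sigma^n_t-\sigma_t|^4)\,\dd t\le4^{-n}$, and put
\[
\tilde Y^n_t=\tilde Y_0+2^{-n}G+\int_0^t\tilde b^n_s\,\dd s+\int_0^t\tilde\sigma^{n,0}_s\,\dd W^0_s+\int_0^t\tilde\sigma^{n,1}_s\,\dd\tilde W^1_s,
\qquad\mu^n_t=[\tilde Y^n_t].
\]
The integrals are finite sums. Doob's inequality gives $\bE\tE\sup_t|\tilde Y^n_t-\tilde Y_t|^2\le C2^{-n}$. Summing over $n$, we obtain almost surely
\begin{equation}\label{eq:approx}
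\sup_{t\le T}\|\tilde Y^n_t-\tilde Y_t\|_2\to0,\qquad
\int_0^T\sum_n\big(\|\tilde b^n_t-\tilde b_t\|_2^2+\|\tilde\sigma^n_t-\tilde\sigma_t\|_4^4\big)\,\dd t<\infty .
\end{equation}

\emph{Step 2. Reduction to finite dimension.} Fix $n$ and an interval $[r,r']$ of its grid. Let $\xi=\tilde Y^n_r$, let $B,S$ be the values of $\tilde b^n,\tilde\sigma^n$ on $(r,r']$, and let $N=(\tilde W^1_{r'}-\tilde W^1_r)/\sqrt{r'-r}$. After a change on a null set, $(\xi,B,S)$ is measurable for $\cF^0_r\otimes\cF^1_r\otimes\sigma(G)$.

For a.e.\ $\omega^0$ these data define a frozen family $m$. Indeed, $\zeta(\tau,w)$ is the sum of $2^{-n}G$ and a variable independent of $G$, so its law has full support. By Fubini's theorem each $m(\tau,w)$ is $\cF^0_r$-measurable. Under $\tilde\bP$, the increment $\tilde W^1_t-\tilde W^1_r$ is independent of $(\xi,B,S)$ and has the law of $\sqrt{t-r}\,N$. Therefore
\begin{equation}\label{eq:law}
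\big[(\tilde Y^n_t,B,S)\big]=\big[(\zeta(t-r,W^0_t-W^0_r),B,S)\big],\qquad t\in[r,r'].
\end{equation}
Define
\[
(V_t,\Phi_t,\Psi_t)(x,\tau,w)=(u_t,\phi_t,\psi_t)(x,m(\tau,w)).
\]
By \eqref{eq:law}, $u_t(X_t,\mu^n_t)=V_t(Z_t)$.

For each $z$ we have $\dd V_t(z)=\Phi_t(z)\,\dd t+\Psi_t(z)\cdot\dd W_t$ on $[r,r']$. To see this, we check that \eqref{eq:field}, taken between the times $r$ and $t$, remains true when $\mu$ is an $\cF_r$-measurable random measure $\nu$. This is clear if $\nu$ takes finitely many values. In general take such measures $\nu_j\to\nu$ a.s., and use (L) and the continuity of $u,\phi,\psi$ in $\mu$. The domination comes from \eqref{eq:bound1} and Lemma \ref{lem:comp} with $Q=\bN\cup\{\infty\}$.

\smallskip
\emph{Step 3. Applying the classical formula.} By Lemma \ref{lem:comp}, the bounds \eqref{eq:bound1} and \eqref{eq:bound2} hold a.s.\ on all the sets $\{(x,m(\tau,w)):z\in D_R\}$, $R\in\bN$. So Proposition \ref{prop:der} applies to every $u_t$, and \eqref{eq:w} applies to the components of $\psi^0_t$ for a.e.\ $t$.

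The derivatives of $V$ in $x$ alone are those of $u$. The others are given by \eqref{eq:w}--\eqref{eq:second}, and are continuous in $(t,z)$ by Lemma \ref{lem:cont}. The same lemma shows that $\partial_w\Psi^0_t$ is continuous in $(\tau,w)$, and we have $|\partial_w\Psi^0_t|\le\|S^0\|_2\|\partial_\mu\psi^0_t\|_m$. Thus conditions i)--iii) of Proposition \ref{prop:IW} hold.

The first line of \eqref{eq:IW} is the first line of \eqref{eq:main} along $\mu^n$. The terms of the second line of \eqref{eq:IW} are
\begin{align*}
\partial_\tau V+\tfrac12\Delta_wV&=\tE\big[\partial_\mu u\cdot B+\tfrac12\partial_v\partial_\mu u:SS^\T\big]+\tfrac12\tE\hE\big[\partial^2_\mu u:S^0(\hat S^0)^\T\big],\\
\partial_wV&=\tE\big[(S^0)^\T\partial_\mu u\big],\\
\partial_x\partial_wV:\gamma^0_t+\dv_w\Psi^0&=\tE\big[\partial_x\partial_\mu u:\gamma^0_t(S^0)^\T+\partial_\mu\psi^0:S^0\big].
\end{align*}
At $z=Z_t$, \eqref{eq:law} allows us to replace $\zeta$ by $\tilde Y^n_t$ in these expectations. Summing over the grid, we get
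\begin{equation}\label{eq:n}
u_t(X_t,\mu^n_t)=u_0(X_0,\mu^n_0)+\int_0^ta^n_s\,\dd s+\int_0^tc^n_s\cdot\dd W_s,\qquad t\le T.
\end{equation}
Here $a^n,c^n$ are the drift and diffusion coefficient $a,c$ of \eqref{eq:main}, with $(\mu^n,\tilde Y^n,\tilde b^n,\tilde\sigma^n)$ in place of $(\mu,\tilde Y,\tilde b,\tilde\sigma)$.

\smallskip
\emph{Step 4. Unfreezing.} Put $\mu^\infty=\mu$. By \eqref{eq:approx}, the map $(n,t)\mapsto(X_t,\mu^n_t)$ is a.s.\ continuous on $(\bN\cup\{\infty\})\times[0,T]$. By Lemma \ref{lem:comp}, for a.e.\ $\omega$ its range lies in a compact set $K$ on which \eqref{eq:bound1} and \eqref{eq:bound2} hold. Fix such an $\omega$.

For a.e.\ $t$, \eqref{eq:approx} gives $\tilde b^n_t\to\tilde b_t$ in $L^2$ and $\tilde\sigma^n_t\to\tilde\sigma_t$ in $L^4$. Hence $\tilde\sigma^n_t(\tilde\sigma^n_t)^\T$ and $\tilde\sigma^{n,0}_t(\hat\sigma^{n,0}_t)^\T$ converge in $L^2$. Lemma \ref{lem:cont}, applied with $t$ and $X_t$ fixed, shows that each expectation in $a^n_t$ and $c^n_t$ converges. The other terms converge by continuity in $\mu$. So $a^n_t\to a_t$ and $c^n_t\to c_t$ for a.e.\ $t$. In particular, $a$ and $c$ have progressively measurable versions.

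To dominate, set
\[
\kappa_t=\sup_K\big(|\phi_t|+|\psi_t|^2+|\partial_x\psi_t|^2+\|\partial_\mu\psi^0_t\|^2_\mu\big),\qquad
\ell_t=\sup_n\big(\|\tilde b^n_t\|_2+\|\tilde\sigma^n_t\|_4^2\big).
\]
The function $\kappa$ is integrable by \eqref{eq:bound1} and \eqref{eq:bound2}, and $\ell$ is integrable by \eqref{eq:approx} and Assumption \ref{ass:XY}. The derivatives $\partial_xu$ and $\partial^2_{xx}u$ are bounded on $[0,T]\times K$ by continuity, and the norms of the Lions derivatives of $u$ are bounded there by hypothesis. Cauchy-Schwarz therefore gives
\[
|a^n_t|+|c^n_t|^2\le C(\omega)\big(\kappa_t+|\beta_t|+|\gamma_t|^2+\ell_t\big).
\]
By dominated convergence and (L), along a subsequence the right side of \eqref{eq:n} converges a.s., uniformly in $t$. The left side converges to $u_t(X_t,\mu_t)$ for every $t$, since $u_t$ is continuous in $\mu$. This proves \eqref{eq:main}.
\end{proof}

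\end{document}
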